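# Bound Entanglement: Collective Bell Tests without Postselection

Claude

*Autonomous unpublished manuscript*

**Abstract**

A state is many-copy nonlocal if joint local measurements on finitely many of its copies violate a Bell inequality, with no run discarded. This was recently shown to hold for all distillable states. Here two criteria are derived that reach beyond distillability. First, a state is many-copy nonlocal if it violates the realignment criterion, or can be made to violate it by filtering several copies. This covers all distillable states and open sets of states with positive partial transpose. Second, if the kernel of a state contains an unextendible set of product vectors, finitely many copies win with certainty a game that has no perfect classical strategy. Applied to tensor powers, this condition is also necessary. It follows that Bell nonlocality, even in its strongest form, does not imply that a secret key can be distilled.

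## 1. Introduction

Entanglement allows distant observers to establish secret keys [1] and to produce correlations that have no local explanation [2]. Neither is possible with a *separable* state, that is, a mixture of product states. In a Bell test, Alice and Bob choose settings $x,y$ and obtain outcomes $a,b$ with probabilities $P(ab|xy)$. A local hidden variable (LHV) model expresses these probabilities as a mixture of deterministic assignments $a(x)$, $b(y)$. Separable states always admit such a model. So do some entangled states, if the pairs are measured one at a time [3].

Peres showed that separable states have a positive partial transpose (PPT), and he proposed to strengthen Bell tests by measuring several pairs together [4]. His tests required postselection. I shall call $\rho$ *many-copy nonlocal* if, for some finite $N$ and finitely many measurements (POVMs), the probabilities

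$$P(ab|xy)={\rm Tr}\,[\rho^{\otimes N}(M_{a|x}\otimes M'_{b|y})] \tag{1}$$

admit no LHV model. Here every run is counted and the observers do not communicate. All Hilbert spaces are finite-dimensional.

Palazuelos found states that have an LHV model and yet are many-copy nonlocal [5]. Cavalcanti, Acín, Brunner and Vértesi proved many-copy nonlocality for all states useful for teleportation [6]. The best general result so far, obtained in two recent papers [7,8], is that every distillable state is many-copy nonlocal. Ref. [7] names the undistillable, or *bound*, entangled states as the main open case. These include all entangled PPT states [9]. Particular PPT states do violate Bell inequalities, as Vértesi and Brunner first showed [10], but the criteria of [6–8] apply to none of them.

I shall show that two standard methods of detecting bound entanglement also imply many-copy nonlocality. The first is the realignment criterion [11]. The resulting test contains the theorem of [7,8] as a special case. The second is the presence of an unextendible set of product vectors in the kernel [12]. It leads to *full* nonlocality, which was recently established for many copies of pure entangled states [13], and it characterizes exactly the mixed states with that property. It also applies to a recently constructed state from which no secret key can be distilled [14].

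## 2. Realignment of density matrices

Any bipartite density matrix has an operator Schmidt decomposition

$$\omega=\sum_k s_k\,A_k\otimes B_k,\qquad s_k\ge0, \tag{2}$$

with Hermitian matrices satisfying ${\rm Tr}\,A_kA_l={\rm Tr}\,B_kB_l=\delta_{kl}$. Let $R(\omega)=\sum_k s_k$. This is the trace norm of the matrix $\omega_{m\mu,n\nu}$ when $mn$ is read as the row index and $\mu\nu$ as the column index. It is multiplicative under tensor products, and $R\le1$ for separable states [11].

Suppose that local filters, namely trace-nonincreasing completely positive maps $\mathcal F$ and $\mathcal G$, act on $m$ copies of $\rho$ and give

$$(\mathcal F\otimes\mathcal G)(\rho^{\otimes m})=p\,\omega,\qquad p>0,\qquad R(\omega)>1, \tag{3}$$

where $\omega$ is a state of dimensions $d\times d'$. On $n$ such blocks, all the filters succeed with the small probability $p^n$. We therefore need a Bell inequality that tolerates very low efficiency [15], as in the treatment of distillable states in [7]. The inequality used there comes from set disjointness and is applied to isotropic states. The one below is built from the decomposition (2).

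Put $D=d^n$. Alice's setting is a triple $x=(u,v,\zeta)$, where $u,v\in\{\pm1\}^D$ are column vectors and $\zeta\in\{1,i\}$. Angular brackets will denote uniform averages over settings. For any $D\times D$ matrix $H$, define

$$E_x=\frac{(u+\zeta v)(u+\zeta v)^\dagger}{4D},\qquad c_H(x)=\zeta\,u^THv. \tag{4}$$

Since $\|u+\zeta v\|^2\le4D$, we have $0\le E_x\le\mathbb 1$. The numerator of $E_x$ is $uu^T+vv^T+\bar\zeta uv^T+\zeta vu^T$. When it is multiplied by $c_H$ and averaged, the first two terms vanish by sign symmetry, the third gives $H$, and the fourth vanishes because $\langle\zeta^2\rangle=0$. Thus

$$\langle E_x\rangle=\frac{\mathbb 1}{2D},\qquad \langle c_H(x)E_x\rangle=\frac{H}{4D}. \tag{5}$$

Bob's settings $y$, operators $E_y$ and functions $c_H(y)$ are defined in the same way, with $D'=d'^{\,n}$.

From now on, $A_k$ and $B_k$ are the Schmidt operators of $\omega^{\otimes n}$. For an experiment with outcomes 0 and 1, consider the two linear expressions

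$$J=\big\langle P(11|xy)\big\rangle,\qquad K={\rm Re}\sum_k\big\langle c_{A_k}(x)\,c_{B_k}(y)\,P(11|xy)\big\rangle. \tag{6}$$

We first bound $K$ in an LHV model. The method is the moment argument behind the "level-$k$" inequalities for Boolean functions [16].

Khintchine's inequality [16] states that, for independent uniform signs $u_j$, real numbers $h_j$, and any $r\ge2$,

$$\Big\langle\Big|\sum_j u_jh_j\Big|^r\Big\rangle^{1/r}\le\sqrt r\,\Big(\sum_j|h_j|^2\Big)^{1/2}. \tag{7}$$

It also holds when the $h_j$ are complex numbers or vectors. To see this, write the squared norm as a sum of squares of real coordinates and use the triangle inequality in $L^{r/2}$. Applying (7) first to $u$, with $v$ fixed, and then to the vector $Hv$, we obtain

$$\langle|c_H|^r\rangle^{1/r}\le r\,\|H\|_2, \tag{8}$$

where $\|H\|_2$ is the Hilbert–Schmidt norm.

Let $a(x)\in\{0,1\}$ be a deterministic assignment. Put $f_k=\langle a\,c_{A_k}\rangle$ and $H=\sum_k\bar f_kA_k$, so that $\|H\|_2=\|f\|$. By Hölder's inequality and (8),

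$$\|f\|^2=\langle a\,c_H\rangle\le\langle a\rangle^{1-1/r}\,r\,\|f\|. \tag{9}$$

Hence $\|f\|\le r\langle a\rangle^{1-1/r}$. Likewise, the numbers $g_k=\langle b\,c_{B_k}\rangle$ satisfy $\|g\|\le r\langle b\rangle^{1-1/r}$. For these assignments $J=\langle a\rangle\langle b\rangle$ and $K={\rm Re}\sum_k f_kg_k$, so the Schwarz inequality gives $K\le r^2J^{1-1/r}$.

The right hand side is concave in $J$, and thus lies below its tangent at $J=e^{-r}$. Therefore

$$K\le e\,r(r-1)\,J+r\,e^{1-r}. \tag{10}$$

This relation is linear in the probabilities, so it holds for all mixtures of deterministic assignments. It is our Bell inequality.

In the quantum experiment, Alice applies $\mathcal F$ to each of her $n$ blocks. If a filter fails, she announces 0. Otherwise she measures $\{E_x,\mathbb 1-E_x\}$ and announces 1 or 0, respectively. Bob proceeds in the same way. By (5),

$$J=\frac{p^n}{4DD'},\qquad K=\frac{p^n\,R(\omega)^n}{16DD'}=\frac{R(\omega)^n}{4}\,J. \tag{11}$$

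Choose $r=-\ln J$. This exceeds 2, because $R(\omega)>1$ requires $d,d'\ge2$. The right hand side of (10) then equals $er^2J$, and the inequality is violated as soon as

$$R(\omega)^n>4e\,\big[\ln4+n\ln(dd'/p)\big]^2. \tag{12}$$

The left hand side grows exponentially with $n$, and the right hand side only quadratically. We have proved the first criterion.

**Criterion I.** *If local filtering of some number of copies of $\rho$ can yield a state with $R>1$, then $\rho$ is many-copy nonlocal. Two-outcome measurements on $N=mn$ copies suffice, for any $n$ satisfying (12).*

As a first example, let $\omega$ have fidelity $F$ with a maximally entangled state of dimensions $d\times d$. The projector on that state has the form $d^{-1}\sum_k G_k\otimes G'_k$ with orthonormal Hermitian bases $G_k$ and $G'_k$, so that $R(\omega)\ge dF$. Criterion I thus contains the condition $F>1/d$ of [6], and its filtered version in [7]. It covers every distillable state, since some branch of a distillation protocol must give $F>1/2$ with $d=2$.

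As a second example, take a $4\times4$ lattice state of the type studied in [17]. Label the two-qubit Pauli matrices $\sigma_s$ by four bits $s=(s_1,s_2,s_3,s_4)$, two for each qubit, with $00,10,01,11$ standing for $\mathbb 1,\sigma_x,\sigma_z,\sigma_y$. For $0\le t\le1$, let

$$\omega_t=\frac1{16}\Big[\mathbb 1-\frac t3\sum_{s\ne0}(-1)^{\phi(s)}\,\sigma_s\otimes\sigma_s^T\Big],\qquad \phi(s)=s_1s_2+s_1s_3+s_2s_4. \tag{13}$$

The operators $\sigma_s\otimes\sigma_s^T$ commute. Their joint eigenvalues are $(-1)^{\ell(s)}$, where $\ell$ runs over the linear forms modulo 2. The quadratic form $\phi$ is nondegenerate, so $\sum_s(-1)^{\phi(s)+\ell(s)}=\pm4$. The eigenvalues of $\omega_t$ are therefore $(1-t)/16$ and $(3+5t)/48$.

Partial transposition adds $s_1s_2+s_3s_4$ to $\phi$, and the new form is again nondegenerate. Hence $\omega_t$ is PPT. On the other hand,

$$R(\omega_t)=(1+5t)/4. \tag{14}$$

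These undistillable states are thus many-copy nonlocal for all $t>3/5$. If $3/5<t<1$, all sufficiently close states are also PPT and many-copy nonlocal.

The filters allow us to go further, and to obtain a PPT state that provably has an LHV model for one copy. We use the familiar combination of noise and loss [18]. Fix $3/5<t<1$, give Alice a fifth level $|\emptyset\rangle$, and let

$$\rho=p\,\omega_t+(1-p)\,|\emptyset\rangle\langle\emptyset|\otimes\mathbb 1/4. \tag{15}$$

This state is PPT, and it satisfies (3) for every $p>0$.

All conditional states that Alice can prepare for Bob by measuring $\omega_t$ obey $\beta\ge(1-t)\mathbb 1/4$. The states with this property form a compact neighborhood of $\mathbb 1/4$ in the interior of the state space. They therefore lie in the convex hull of finitely many states $\beta_l$, and we can write $\mathbb 1/4=\sum_lw_l\beta_l$ with all $w_l>0$. If Alice measures any POVM $\{M_a\}$ on $\rho$, Bob's unnormalized states are

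$$p\sum_l\kappa_{al}\,\beta_l+(1-p)\,\mu_a\,\mathbb 1/4,\qquad \mu_a=\langle\emptyset|M_a|\emptyset\rangle, \tag{16}$$

with $\kappa_{al}\ge0$. The sums $\kappa_l=\sum_a\kappa_{al}$ satisfy $\sum_l\kappa_l\beta_l=\mathbb 1/4$, and hence $\kappa_l\le1$.

Take $0<p\le\min_lw_l$. Let the hidden variable be $l$, with probability $w_l$. Bob answers as if he held $\beta_l$, and Alice answers $a$ with probability $[p\kappa_{al}+\mu_a(w_l-p\kappa_l)]/w_l$. This reproduces (16). Thus *there is a PPT state that has an LHV model for all POVMs and is nevertheless many-copy nonlocal*. An earlier activation of nonlocality in bound entanglement used three parties and postselection [19].

## 3. Collective tests for full nonlocality

The probabilities (1) are called *fully nonlocal* if every deterministic assignment produces, for some pair of settings, a pair of outcomes that has probability zero. No fraction of the runs can then be attributed to an LHV model. Equivalently, the game of avoiding these outcomes is won with certainty by the quantum observers, and by no classical ones. This is also known as pseudo-telepathy [20].

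A set of product vectors is *unextendible* if no nonzero product vector is orthogonal to all of them. The vectors need not be mutually orthogonal. The set can always be taken finite, by retaining a basis of its span.

A necessary condition for full nonlocality follows quickly. Whenever $P(ab|xy)=0$, all products of a vector in the range of $M_{a|x}$ and a vector in the range of $M'_{b|y}$ lie in the kernel of $\rho^{\otimes N}$. Suppose that $\alpha\otimes\beta\neq0$ were orthogonal to all these products. Choose $a(x)$ and $b(y)$ so that $M_{a(x)|x}\,\alpha\ne0$ and $M'_{b(y)|y}\,\beta\ne0$. This assignment would avoid every outcome of probability zero. Hence full nonlocality requires an unextendible set in the kernel of $\rho^{\otimes N}$.

For the converse, let the kernel of $\rho$ contain an unextendible set $\{\alpha_i\otimes\beta_i\}_{i\in I}$, with $I$ finite and all factors normalized. Then, for every partition $I=X\cup Y$, either the $\alpha_i$ with $i\in X$ span Alice's space, or the $\beta_i$ with $i\in Y$ span Bob's space [12]. Otherwise we could choose a vector orthogonal to each span and form their product.

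The difficulty is that a spanning set of vectors need not define a measurement. It will be overcome by joint measurements that exclude product states, an idea due to Pusey, Barrett and Rudolph [21]. State exclusion was related to the full nonlocality of pure states in [13]. Kernel subspaces similar to those below were used in [22] to study compositions of PPT maps.

Consider a finite family of subspaces of a Hilbert space, with projectors $\Pi_i$, and write $Q_i=\mathbb 1-\Pi_i$. Call the family

- *$\gamma$-covering*, if $\sum_iq_i\Pi_i\ge\gamma\mathbb 1$ for some probability distribution $q$, where $\gamma>0$;
- *resolving*, if there is a POVM $\{M_i\}$ with $M_i=\Pi_iM_i\Pi_i$ for all $i$.

Both properties persist when the family is enlarged. The empty family has neither.

The first step is to show that *every $\frac34$-covering family is resolving*. In this case $\bar Q=\sum_iq_iQ_i\le\mathbb 1/4$. On Hermitian matrices, define the linear map

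$$\mathcal T(Z)=Z-\sum_iq_i\,\Pi_iZ\Pi_i=\bar QZ+Z\bar Q-\sum_iq_i\,Q_iZQ_i. \tag{17}$$

The last sum lies between $-\|Z\|\bar Q$ and $\|Z\|\bar Q$, where $\|Z\|$ is the operator norm. Hence $\|\mathcal T(Z)\|\le\frac34\|Z\|$. Moreover, $\mathcal T(\mathbb 1)=\bar Q$. The series $Z=\sum_{j\ge0}\mathcal T^j(\mathbb 1)$ therefore converges, and

$$Z-\mathcal T(Z)=\mathbb 1,\qquad \|Z-\mathbb 1\|\le\frac14\sum_{j\ge0}\Big(\frac34\Big)^j=1. \tag{18}$$

Thus $Z\ge0$, and the operators $M_i=q_i\Pi_iZ\Pi_i$ form the required POVM.

The second step turns covering into resolving for one observer, while preserving what is known about the other. Let $\tau$ be a state, and let $(\mathcal A_i,\mathcal B_i)_{i\in I}$ be finitely many pairs of subspaces with $\mathcal A_i\otimes\mathcal B_i\subset\ker\tau$. Assume that, for every partition $I=X\cup Y$,

$$(\mathcal A_i)_{i\in X}\ \text{is $\gamma$-covering,}\quad\text{or}\quad(\mathcal B_i)_{i\in Y}\ \text{is $\delta$-covering [resolving].} \tag{19}$$

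The brackets indicate a second version of the assumption. We treat both versions together.

Take $n\ge(\ln4)/\gamma$. For each word $w=w_1\ldots w_n\in I^n$, define

$$\mathcal A_w=\big(\mathcal A_{w_1}^\perp\otimes\cdots\otimes\mathcal A_{w_n}^\perp\big)^\perp,\qquad \mathcal B_w=\mathcal B_{w_1}\otimes\cdots\otimes\mathcal B_{w_n}. \tag{20}$$

The space $\mathcal A_w$ is spanned by tensor products whose $j$th factor lies in $\mathcal A_{w_j}$ for at least one $j$. The space $\mathcal B_w$ is spanned by those whose $j$th factor lies in $\mathcal B_{w_j}$ for every $j$. Hence $\mathcal A_w\otimes\mathcal B_w\subset\ker\tau^{\otimes n}$. I claim that, for every partition $I^n=X\cup Y$,

$$(\mathcal A_w)_{w\in X}\ \text{is resolving,}\quad\text{or}\quad(\mathcal B_w)_{w\in Y}\ \text{is $\delta^n$-covering [resolving].} \tag{21}$$

To prove this, assign every word of length at most $n$ to one of the observers, starting with the longest words. Those in $X$ go to Alice, and those in $Y$ to Bob. For a shorter word $u$, the assignments of its continuations $ui$ define a partition $I=X_u\cup Y_u$. Give $u$ to Alice if $(\mathcal A_i)_{i\in X_u}$ is $\gamma$-covering. Otherwise give it to Bob; the second alternative of (19) then holds for $Y_u$.

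Let $Q_i$ project on $\mathcal A_i^\perp$, and write $Q_v=Q_{v_1}\otimes\cdots\otimes Q_{v_l}$ for a word $v$ of length $l$. We show by induction on $l$ that, if a word $u$ of length $n-l$ belongs to Alice, there is a probability distribution $q_u$ on the words $v$ with $uv\in X$ such that

$$\sum_vq_u(v)\,Q_v\le(1-\gamma)^l\,\mathbb 1. \tag{22}$$

For $l=0$ both sides are the number 1. For $l>0$, take covering weights $q_i$ on $X_u$, and put $q_u(iv)=q_i\,q_{ui}(v)$. Then

$$\sum_iq_iQ_i\otimes\sum_vq_{ui}(v)Q_v\le(1-\gamma)^{l-1}\sum_iq_iQ_i\otimes\mathbb 1\le(1-\gamma)^l\,\mathbb 1, \tag{23}$$

as required. If the empty word belongs to Alice, we use (22) with $l=n$. Since $(1-\gamma)^n\le\frac14$ and $\mathbb 1-Q_w$ projects on $\mathcal A_w$, the family $(\mathcal A_w)_{w\in X}$ is $\frac34$-covering. By the first step, it is resolving.

Similarly, if a word $u$ of length $n-l$ belongs to Bob, the family of all $\mathcal B_v$ with $uv\in Y$ is $\delta^l$-covering [resolving]. This is again trivial for $l=0$. In the covering version, the induction step is (23) with the projectors on $\mathcal B_i$ in place of $Q_i$, with $\delta$ in place of $1-\gamma$, and with the inequalities reversed. In the resolving version, take the POVM $\{M_i\}_{i\in Y_u}$ supplied by (19), and the POVMs $\{M^{(i)}_v\}$ supplied by the induction hypothesis for the words $ui$. The operators $M_i\otimes M_v^{(i)}$ sum to the identity and have the required ranges. Thus, if the empty word belongs to Bob, the second alternative of (21) holds. This proves the claim.

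We now use this construction twice. Start with the lines spanned by the $\alpha_i$ and the $\beta_i$. There are finitely many spanning subfamilies on either side, so all of them are $\gamma$-covering for a common $\gamma>0$. Then (19) holds with $\delta=\gamma$. After the first application, every partition gives Alice a resolving family or Bob a $\gamma^n$-covering one.

This is the bracketed version of (19), for $\tau=\rho^{\otimes n}$ and with the observers exchanged. A second application uses, in all,

$$N=n\,\big\lceil\gamma^{-n}\ln4\big\rceil\ \text{copies},\qquad n=\big\lceil\gamma^{-1}\ln4\big\rceil. \tag{24}$$

It yields a finite set $\Omega$ and subspaces with $\mathcal A_z\otimes\mathcal B_z\subset\ker\rho^{\otimes N}$ for $z\in\Omega$, such that *for every partition $\Omega=X\cup Y$, at least one of the families $(\mathcal A_z)_{z\in X}$ and $(\mathcal B_z)_{z\in Y}$ is resolving*.

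The Bell test is now simple. Alice's settings are the sets $X\subset\Omega$ for which $(\mathcal A_z)_{z\in X}$ is resolving. She performs the corresponding POVM and announces an element of $X$. Bob's settings $Y$ are defined in the same way from the $\mathcal B_z$. The two trivial partitions show that $\Omega$ itself is a setting for each of them. Since $\mathcal A_z\otimes\mathcal B_z$ lies in the kernel, the observers *never announce the same element*.

No deterministic assignment can achieve this. Let $Y_0$ be the set of all the answers that Alice gives as her setting varies. Its complement cannot be one of her settings, because her answer to it would lie both inside and outside $Y_0$. Therefore $Y_0$ is one of Bob's settings. His answer to it belongs to $Y_0$, and so coincides with Alice's answer to some setting. Every LHV model thus satisfies

$$\sum_{X,Y}P(a=b\,|\,X,Y)\ge1, \tag{25}$$

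whereas the quantum value is zero. The argument applies equally when $\rho$ is replaced by one of its tensor powers, and we have the second criterion.

**Criterion II.** *If the kernel of $\rho$ contains an unextendible set of product vectors, then $\rho^{\otimes N}$ yields fully nonlocal probabilities, with $N$ given by (24). More generally, finitely many copies of $\rho$ yield fully nonlocal probabilities if and only if the kernel of some tensor power of $\rho$ contains such a set.*

By the parallel repetition theorem [23], if a game cannot be won classically with certainty, the classical probability of winning many simultaneous instances decreases exponentially with their number. With further copies of $\rho$, the classical winning probability can therefore be made arbitrarily small, while the quantum one remains equal to 1.

As an example, take any bipartite unextendible product basis, such as the five "Tiles" vectors in $3\times3$ dimensions [12]. The normalized projector on its orthogonal complement is PPT, and its kernel contains the basis. Hence *every such bound entangled state gives pseudo-telepathy with finitely many copies*. Invertible local filters preserve the existence of an unextendible set in the kernel. Every entangled PPT state of rank four in $3\times3$ dimensions is related by such filters to a state of this kind [24], so the conclusion holds for all of them.

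## 4. Nonlocality without secret key

Ref. [14] constructs a state $\rho_*$ of dimensions $10\times10$, and proves the following two facts.

(a) Its distillable secret key is zero. The observers may process any number of copies jointly and hold unlimited two-way public discussion, the copies being their only shared private resource. If the eavesdropper holds a purification and the public record, their output remains at trace distance at least $1/10$ from a single ideal secret bit. (The class of protocols specified in [14] includes all ordinary finite ones. See also [25].)

(b) Its kernel contains twenty product vectors $\alpha_i\otimes\beta_i$, such that no nonzero vector is orthogonal to ten of the $\alpha_i$, or to ten of the $\beta_i$. This is how $\rho_*$ is shown there to be entangled.

By (b), a nonzero product vector is orthogonal to at most eighteen of the twenty, so Criterion II applies. Property (a) is inherited by every tensor power. Therefore *there is a bipartite state with zero distillable secret key that wins a nonlocal game with certainty, and the classical winning probability of the game can be made arbitrarily small*.

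This has a consequence for device-independent cryptography. Suppose that the devices produce their outputs by measuring $\rho_*^{\otimes N}$, and that the eavesdropper holds the purification. Any finite procedure for choosing settings, processing outcomes and discussing them in public is then a protocol covered by (a). Thus *there are fully nonlocal quantum correlations from which no such protocol extracts a secret key*, whether or not the settings are disclosed. To my knowledge, the insufficiency of quantum nonlocality for key distribution was previously established only for restricted protocols, such as those that announce the settings [26], or for more than two parties [27].

Neither of the two criteria contains the other. The states (13) with $3/5<t<1$ have full rank, so Criterion II does not apply to any of their powers. Conversely, $\rho_*$ never satisfies (3), as we now check.

The state $\rho_*$ has the form

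$$\omega=\sum_{jl}\mathcal L(|j\rangle\langle l|)\otimes\mathcal M(|j\rangle\langle l|), \tag{26}$$

where $\mathcal L$ and $\mathcal M$ are completely positive maps whose Choi matrices $C_{\mathcal L}$ and $C_{\mathcal M}$ are PPT. This form is preserved by tensor powers and local filters [14]. Put $U=\mathcal L^\dagger(\mathbb 1)$ and $V=\mathcal M^\dagger(\mathbb 1)^T$, so that ${\rm Tr}\,\omega={\rm Tr}\,UV$. By continuity, we may assume that $U$ and $V$ are invertible.

Conjugating the input of $\mathcal L$ by an invertible matrix $S$, and that of $\mathcal M$ by $(S^{-1})^T$, leaves $\omega$ unchanged. It replaces $U$ by $S^\dagger US$ and $V$ by $S^{-1}V(S^{-1})^\dagger$. Taking $SS^\dagger$ to be the positive solution $G$ of $GUG=V$, we can arrange that $U=V$.

PPT matrices obey the reduction criterion [28], which here reads $C_{\mathcal L}\le U^T\otimes\mathbb 1$. It gives $\|C_{\mathcal L}\|_2^2\le{\rm Tr}\,U^2$, and likewise $\|C_{\mathcal M}\|_2^2\le{\rm Tr}\,V^2$. The triangle and Schwarz inequalities, applied to (26), now yield

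$$R(\omega)\le\|C_{\mathcal L}\|_2\,\|C_{\mathcal M}\|_2\le{\rm Tr}\,U^2={\rm Tr}\,\omega. \tag{27}$$

The nonlocality of $\rho_*$ is thus invisible to realignment, however many copies are filtered.

One question remains: is *every* entangled state many-copy nonlocal? The present results do not decide it. They show that a counterexample must satisfy the realignment criterion after all local filterings of all its tensor powers, and that none of these powers may have an unextendible set of product vectors in its kernel. They also show that a positive partial transpose, even together with a vanishing secret key, does not guarantee a local model.
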